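\documentclass[peerreview]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ppgm}{P_e^{\rm pgm}}

\begin{document}

\title{Efficient Implementation of Near-Optimal Quantum Hypothesis Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypothesis testing between quantum states that are specified by their Hamiltonians is considered. For two hypotheses, a quantum circuit is constructed whose error probability is at most $1+\epsilon$ times the Helstrom minimum. Its size is polynomial in $1/\epsilon$, in the norms of the Hamiltonians and in the cost of accessing them. The guarantee is relative, so it remains meaningful when the minimum is exponentially small. No assumption is made on commutativity, geometry, temperature, spectral gaps or rank, and the states need not be efficiently preparable. For $m$ hypotheses, a factor of $2(1+\epsilon)$ is obtained at a cost which is also polynomial in $m$. It follows that the optimal error exponents of thermal states and of product states are attained by polynomial size circuits. The construction is based on an algorithm for the sign of an exponentially ill-conditioned operator, given a well-conditioned congruence that relates it to a known one.
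\end{abstract}

\section{Introduction} \label{sec:intro}
The optimal test between two quantum states was found by Helstrom~\cite{helstrom} and Holevo~\cite{holevo}. If $A_1$ and $A_2$ are the states weighted by their prior probabilities, one measures the sign of $A_1-A_2$. The asymptotic performance of this test is well understood. Notable examples are the quantum versions of Stein's lemma~\cite{hiaipetz,ogawanagaoka} and of the Chernoff bound~\cite{audenaert,nussbaum}, and the extension of the latter to several hypotheses~\cite{li2016}.

Much less is known about its implementation. Classically, the optimal test is easy to perform whenever the two log-likelihoods can be evaluated. The quantum counterpart of a negative log-likelihood is the (modular) Hamiltonian $H_i=-\ln A_i$, which is explicitly known for thermal states and for product states. Optimal measurements for many-body systems were studied from this point of view in~\cite{deboer}. To the best of our knowledge, it has remained open whether access to $H_1$ and $H_2$ suffices to approach the optimal error in polynomial time, even with an additive guarantee. Some such access is needed. If the states are given only by circuits that prepare them, an efficient optimal test would solve all problems in quantum statistical zero knowledge~\cite{watrous,liuwilde1}.

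Several partial results are available. The algorithms of Liu and Wilde~\cite{liuwilde1} are efficient under conditions on a spectral gap and on a ground space degeneracy, and have a running time linear in the dimension in general. The algorithm of~\cite{petzalg} for the pretty good measurement has a cost that grows polynomially with the inverse eigenvalues of the average state, which are exponentially large in the number of qubits. For many copies of two states of fixed dimension, permutation symmetry gives a description of polynomial size of the optimal test~\cite{cheng}. Tests for many copies whose errors are optimal up to constant factors were recently given in~\cite{constfactor}, without a claim of efficiency. For product states, the approximation of the trace distance, as opposed to the implementation of a test, was studied in~\cite{he}.

In this work we answer the question in the affirmative, with a relative guarantee. If $\|H_i\|\le\Lambda$, then $\poly(\Lambda,1/\epsilon)$ queries to the Hamiltonians suffice to come within a factor $1+\epsilon$ of the minimal error (Theorem~\ref{thm:binary}). The number of queries has no further dependence on the dimension. For $m$ hypotheses we come within a factor $1+\epsilon$ of the pretty good measurement, and hence within $2(1+\epsilon)$ of the minimum (Theorem~\ref{thm:multi}).

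The following example shows why the classical rule does not carry over. The obvious efficient test measures the sign of $H_2-H_1$; a smoothed version of it is studied in~\cite{liuwilde2}. Take one qubit, with $H_1=b\ket{1}\bra{1}$ and $H_2=b\ket{-}\bra{-}+(b/2)I$, where $b>0$. Then $H_2-H_1=(b/2)(I+\sigma_z-\sigma_x)$, and for every $b$ this test has a weighted error of at least $(1-1/\sqrt2)/2>0.14$. The test that always declares the first hypothesis has a weighted error of at most $2e^{-b/2}$. Thus the loss can be exponential in $\Lambda$.

Our scheme works as follows. Suppose first that under hypothesis $i$ the system is accompanied by a small register in a state $e_i$, which we call a tag. The tags are linearly independent but almost identical. The optimal test for the tagged states is the sign of an operator $GDG^\dagger$, where $D$ is a known function of the Hamiltonians and $G$ is polynomially conditioned. We show that this sign can be implemented to exponential precision. Of course, the correct tag is not available. We guess it using a rough test, whose error is within a polynomial factor of the minimum, and then undo that test. Since the tags are almost identical, a wrong guess does little harm, and the polynomial factor is absorbed. The rough test is itself built from the tagged measurement.

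Some of these ingredients have precedents. The tags are a form of the tilting used by Sen~\cite{sen} to separate subspaces in one-shot coding theorems. It is known in numerical linear algebra that a factorization $GDG^\dagger$, with $D$ diagonal and $G$ well conditioned, allows the eigenvalues to be computed to high relative accuracy~\cite{demmel,dopico}. The algorithms given there work on the matrix entries, and are not applicable in exponential dimension. Tests that project onto the range of a non-Hermitian operator appear in~\cite{li2014}, and undoing a computation whose outcome is almost certain is a standard device~\cite{bbbv}.

Section~\ref{sec:background} defines the problem and reviews the tools that we use. Section~\ref{sec:sign} gives the algorithm for the sign. In Section~\ref{sec:tests} we construct the tests and prove the two theorems. Section~\ref{sec:applications} applies them to thermal states, to product states and to asymmetric testing, and gives a lower bound on the number of queries. The remaining questions are discussed in Section~\ref{sec:conclusion}.

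\section{Background on Quantum Tests and Block Encodings} \label{sec:background}
Let $H_1,\dots,H_m$, $m\ge2$, be Hermitian operators on a finite dimensional space $\cH$, with $\|H_i\|\le\Lambda$ and $\Lambda\ge1$. Here $\|\cdot\|$ is the operator norm. Let $A_i=e^{-H_i}$. In applications, $A_i$ is the $i$th state times its prior probability, up to a factor common to all $i$. A test is a collection $T=(T_1,\dots,T_m)$ of positive semidefinite operators that sum to $I$. Its weighted error is
\begin{equation}
P_e(T)=\sum_{i=1}^m\tr\left[A_i(I-T_i)\right]
\end{equation}
and $P_e^*$ is the minimum over all tests. Since $e^{-\Lambda}I\le A_i\le e^{\Lambda}I$, we have $P_e(T)\ge e^{-\Lambda}(m-1)\dim\cH$, and therefore
\begin{equation}
\sum_{i=1}^m\tr A_i\le 2e^{2\Lambda}P_e^* . \label{eq:floor}
\end{equation}
For an operator $X$ defined on $\cH$, let $\|X\|_i=\sqrt{\tr(A_iX^\dagger X)}$. This is a norm, and $\|YX\|_i\le\|Y\|\,\|X\|_i$.

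We use three known facts. First, for $m=2$ the minimum is attained when $T_1$ is the projector onto the positive eigenspace of $A_1-A_2$~\cite{helstrom,holevo}. Second, let $S=\sum_iA_i$. The pretty good measurement is $T_i=S^{-1/2}A_iS^{-1/2}$, and by~\cite{barnum} its weighted error satisfies
\begin{equation}
P_e^*\le\Ppgm\le2P_e^* . \label{eq:bk}
\end{equation}
Third, $\tr(AS^{-1/2}AS^{-1/2})$ does not increase when the same quantum channel is applied to $A$ and $S$. This is the data processing inequality for the sandwiched R\'enyi divergence of order two~\cite{muller,wwy}. Hence discarding a subsystem cannot decrease $\Ppgm$.

The Hamiltonians are accessed through unitaries $O_i$ on $q$ qubits such that $(\bra0\otimes I)O_i(\ket0\otimes I)=H_i/\Lambda$. A query is a controlled application of some $O_i$ or of its inverse. For an explicit sum of Pauli operators, such a unitary can be built to any precision, with $\Lambda$ any upper bound on the sum of the absolute values of the coefficients~\cite{gslw}.

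Fix $0<\epsilon\le1$ and let $s=m+\Lambda+1/\epsilon$. We call an operator $X$ \emph{encodable} if, for every $0<\delta<1/2$, one can efficiently construct a circuit $U$ and a number $\alpha$ such that
\begin{equation}
\left\|X-\alpha(\bra0\otimes I)U(\ket0\otimes I)\right\|\le\delta .
\end{equation}
We require that $\alpha$ and the number of queries in $U$ be at most $\poly(s,\log(1/\delta))$, and that the number of other gates be at most $q\cdot\poly(s,\log(1/\delta))$. Operators are padded with zeros so that they act on qubits. The next lemma collects consequences of the quantum singular value transformation of~\cite{gslw}.

\begin{lemma} \label{lem:rules}
\begin{enumerate}
\item The operators $H_i$ are encodable, and so are explicit matrices of dimension and norm $\poly(s)$ acting on auxiliary registers. Adjoints and products of two encodable operators are encodable. The same holds for linear combinations and block matrices with polynomially many uniformly encodable terms and polynomially bounded coefficients.
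\item If $X$ is encodable and $\|X^{-1}\|\le\poly(s)$, then $X^{-1}$ is encodable.
\item Let $f$ be efficiently computable, real on the real axis, and analytic with $|f|\le1$ in the strip $|{\rm Im}\,z|\le1$. If $H$ is Hermitian and encodable, then $f(H)$ is encodable.
\item If $X$ is an encodable isometry, then there is a circuit, obeying the same type of bounds, that maps $\ket0\otimes v$ to within $\delta$ of $\ket0\otimes Xv$ for every unit vector $v$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{app:rules}. We will nest these rules only a bounded number of times, so all bounds remain polynomial.

\section{The Sign of a Graded Operator} \label{sec:sign}
Let $\bH$ be Hermitian with $\|\bH\|\le\Lambda$, let $J$ be a Hermitian unitary that commutes with $\bH$, and let $G$ be invertible with $\|G\|,\|G^{-1}\|\le g$. Consider
\begin{equation}
X=GDG^\dagger,\qquad D=Je^{-\bH}. \label{eq:graded}
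\end{equation}
The condition number of $X$ may be exponential in $\Lambda$, so $\sgn X$ cannot be approximated by a polynomial in $X$ of small degree. We work instead with the resolvents of $X$, each of which can be rescaled to a well-conditioned operator. For $t>0$ define
\begin{equation}
C_t=\left(I+t^{-1}e^{-\bH}\right)^{-1/2},\qquad B=(G^\dagger G)^{-1},\qquad M_t=J(I-C_t^2)+iC_tBC_t .
\end{equation}

\begin{lemma} \label{lem:resolvent}
For every $t>0$ we have $\|M_t^{-1}\|\le3g^4$ and
\begin{equation}
t(X+itI)^{-1}=(G^\dagger)^{-1}C_tM_t^{-1}C_tG^{-1}. \label{eq:resolvent}
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $X+itI=G(D+itB)G^\dagger$. The operators $C_t$, $J$ and $\bH$ commute, and $t^{-1}C_t^2e^{-\bH}=I-C_t^2$. Hence $t^{-1}C_t(D+itB)C_t=M_t$, which yields \eqref{eq:resolvent} once $M_t$ is shown to be invertible.

Let $v$ be a unit vector, and put $\mu=\|M_tv\|$ and $w=C_tv$. Note that $g\ge1$ and $g^{-2}I\le B\le g^2I$. Since $J(I-C_t^2)$ is Hermitian,
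\begin{equation}
\mu\ge{\rm Im}\langle v,M_tv\rangle=\langle w,Bw\rangle\ge g^{-2}\|w\|^2 .
\end{equation}
Pairing with $Jv$ instead of $v$ gives
\begin{equation}
\mu\ge{\rm Re}\langle Jv,M_tv\rangle=1-\|w\|^2+{\rm Re}\left(i\langle Jw,Bw\rangle\right)\ge1-(1+g^2)\|w\|^2 .
\end{equation}
Combining the two inequalities, $\mu\ge1-(1+g^2)g^2\mu$. Thus $\mu\ge1/(1+g^2+g^4)\ge1/(3g^4)$.
\end{IEEEproof}

The sign is recovered from the resolvents by applying the trapezoidal rule, on a logarithmic scale, to the identity $\sgn x=\frac2\pi\int_0^\infty x(x^2+t^2)^{-1}dt$.

\begin{lemma} \label{lem:quadrature}
Let $0<h\le1$, let $r$ be a positive integer, and put $t_k=e^{kh}$. For every real $x$ with $e^{-\ell}\le|x|\le e^{\ell}$,
\begin{equation}
\left|\sgn x-\frac h\pi\sum_{k=-r}^r\frac{2t_kx}{x^2+t_k^2}\right|\le5e^{-\pi^2/h}+2e^{\ell-rh}. \label{eq:quadrature}
\end{equation}
\end{lemma}
The proof is given in Appendix~\ref{app:quadrature}.

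\begin{lemma} \label{lem:sign}
If $\bH$, $J$ and $G$ are encodable and $g\le\poly(s)$, then $\sgn X$ is encodable.
\end{lemma}
\begin{IEEEproof}
We have $C_t=f_t(\bH)$, where $f_t(z)=(1+t^{-1}e^{-z})^{-1/2}$. In the strip $|{\rm Im}\,z|\le1$ the real part of $e^{-z}$ is positive, so $f_t$ is analytic there and $|f_t|\le1$. By Lemma~\ref{lem:rules}, the operators $G^{-1}$, $B$, $C_t$ and $M_t$ are encodable. By Lemma~\ref{lem:resolvent}, so are $M_t^{-1}$ and $R_t=t(X+itI)^{-1}$. The bounds do not depend on $t$.

Both $\|X\|$ and $\|X^{-1}\|$ are at most $e^\ell$, where $\ell=\Lambda+2\ln g$. Also, $R_t+R_t^\dagger=2tX(X^2+t^2I)^{-1}$. Take $h=1/\ln(20/\delta)$ and $r=\lceil(\ell+\ln(8/\delta))/h\rceil$. Applying Lemma~\ref{lem:quadrature} to each eigenvalue of $X$ gives
\begin{equation}
\left\|\sgn X-\frac h\pi\sum_{k=-r}^r\left(R_{t_k}+R_{t_k}^\dagger\right)\right\|\le\frac\delta2 .
\end{equation}
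The sum has $\poly(s,\log(1/\delta))$ terms, and we encode it to precision $\delta/2$.
\end{IEEEproof}

\section{Tests with a Relative Error Guarantee} \label{sec:tests}
Throughout this section,
\begin{equation}
\kappa=\left(\frac{\epsilon}{64m}\right)^2,\qquad c=1-\kappa .
\end{equation}
In particular, $\kappa\le1/(16m)$ and $c\ge31/32$.

\subsection{Tagged hypotheses} \label{sec:tags}
Let $\Gamma$ be the $m\times m$ matrix with ones on the diagonal and $c$ elsewhere. Its eigenvalues are $\kappa$ and $\kappa+mc$. The tags are the unit vectors $e_i=\Gamma^{1/2}\ket i\in\mathbb C^m$. For $i\ne j$,
\begin{equation}
\langle e_i,e_j\rangle=c,\qquad\|e_i-e_j\|^2=2\kappa . \label{eq:tags}
\end{equation}
Let $E_i:\cH\to\cH\otimes\mathbb C^m$ be the isometry $v\mapsto v\otimes e_i$. The tagged hypotheses are $\tilde A_i=E_iA_iE_i^\dagger$. If $\Pi=(\Pi_1,\dots,\Pi_m)$ is a projective measurement on $\cH\otimes\mathbb C^m$, its weighted error for these hypotheses is
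\begin{equation}
\tilde P_e(\Pi)=\sum_{i=1}^m\|(I-\Pi_i)E_i\|_i^2 .
\end{equation}

\begin{lemma} \label{lem:tagged}
There is a projective measurement $\Pi$, with encodable elements, such that $\tilde P_e(\Pi)\le\Ppgm$. For $m=2$ there is also such a measurement with $\tilde P_e(\Pi)\le P_e^*$.
\end{lemma}
\begin{IEEEproof}
Define
\begin{equation}
P_i=I\otimes\ket i\bra i,\qquad\bH=\sum_iH_i\otimes\ket i\bra i,\qquad G=I\otimes\Gamma^{1/2}.
\end{equation}
These operators are encodable, $\|G\|,\|G^{-1}\|\le\kappa^{-1/2}$, and $\tilde A_i=GP_ie^{-\bH}G^\dagger$.

For $m=2$, the difference $\tilde A_1-\tilde A_2$ has the form \eqref{eq:graded} with $J=P_1-P_2$. By Lemma~\ref{lem:sign}, the projectors $\frac12(I\pm\sgn(\tilde A_1-\tilde A_2))$ are encodable. They form an optimal test for the tagged hypotheses. Its error is at most $P_e^*$, since one possible test ignores the tag.

For general $m$, let $Y=Ge^{-\bH/2}$ and let $\Omega=(YY^\dagger)^{-1/2}Y$, which is unitary. Then $\tilde A_i=YP_iY^\dagger$ and $\sum_i\tilde A_i=YY^\dagger$. Hence the pretty good measurement of the tagged hypotheses consists of the projectors $\Pi_i=\Omega P_i\Omega^\dagger$. Discarding the tag maps $\tilde A_i$ to $A_i$, so $\tilde P_e(\Pi)\le\Ppgm$. Finally,
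\begin{equation}
\begin{pmatrix}0&\Omega\\\Omega^\dagger&0\end{pmatrix}
=\sgn\begin{pmatrix}0&Y\\Y^\dagger&0\end{pmatrix},\qquad
\begin{pmatrix}0&Y\\Y^\dagger&0\end{pmatrix}
=\begin{pmatrix}G&0\\0&I\end{pmatrix}
\left(\sigma_x\otimes e^{-\bH/2}\right)
\begin{pmatrix}G&0\\0&I\end{pmatrix}^{\dagger}.
\end{equation}
The last expression has the form \eqref{eq:graded}, with $\sigma_x\otimes I$ in the role of $J$ and $I\otimes\bH/2$ in the role of $\bH$. By Lemma~\ref{lem:sign}, $\Omega$ is encodable, and so is each $\Pi_i$.
\end{IEEEproof}

Attaching the same tag under all hypotheses and measuring $\Pi$ would already give an additive guarantee. To obtain a relative one, we need to guess the tag.

\subsection{One hypothesis against the rest} \label{sec:one}
In this subsection and the next, $\Pi$ is the first measurement of Lemma~\ref{lem:tagged}, and $\eta_i=\|(I-\Pi_i)E_i\|_i$. By \eqref{eq:bk} and the orthogonality of the projectors,
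\begin{equation}
\sum_i\eta_i^2\le2P_e^*,\qquad\sum_{k\ne i}\|\Pi_kE_i\|_i^2=\eta_i^2 . \label{eq:eta}
\end{equation}
We first convert $\Pi$ into operators on $\cH$ alone. They act like tests, but need not be Hermitian. For two hypotheses one can take $K_1=c^{-1}E_2^\dagger\Pi_1E_1$. For more hypotheses, $c^{-1}E_2$ has to be replaced by a single map that attaches approximately the right tag to each of the other hypotheses. We obtain this map by solving a linear equation.

\begin{lemma} \label{lem:K}
For each $j$ there is an encodable operator $K_j$ on $\cH$ such that
\begin{equation}
\|I-K_j\|_j\le2\eta_j,\qquad\|K_j^\dagger\|_i\le4\eta_i\quad\text{for all }i\ne j .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix $j$. Put $F_j=E_j$, and $F_k=c^{-1}E_k$ for $k\ne j$. By \eqref{eq:tags}, for all $k$,
\begin{equation}
E_j^\dagger F_k=I,\qquad\|F_k-E_j\|\le\theta,\qquad\text{where }\theta=\sqrt{c^{-2}-1}.
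\end{equation}
Since $\theta^2\le4\kappa$, we have $\theta\sqrt m\le1/2$. Define
\begin{equation}
N=\sum_k(F_k-E_j)E_j^\dagger\Pi_k,\qquad V=(I-N)^{-1}E_j,\qquad K_j=V^\dagger\Pi_jE_j .
\end{equation}
For every vector $v$, $\|Nv\|\le\theta\sum_k\|\Pi_kv\|\le\theta\sqrt m\,\|v\|$. Thus $\|(I-N)^{-1}\|\le2$, and $K_j$ is encodable by Lemma~\ref{lem:rules}.

Since $E_j^\dagger N=0$, we have $E_j^\dagger V=E_j^\dagger(E_j+NV)=I$. Therefore $I-K_j=V^\dagger(I-\Pi_j)E_j$, and the first claim follows from $\|V\|\le2$.

Now let $i\ne j$. Using $\sum_kE_j^\dagger\Pi_kF_i=I$,
\begin{equation}
(I-N)(V-F_i)=NF_i-(F_i-E_j)=\sum_{k\ne i}(F_k-F_i)E_j^\dagger\Pi_kF_i .
\end{equation}
Each $F_k-F_i$ has norm at most $2\theta$. By \eqref{eq:eta} and the Cauchy--Schwarz inequality,
\begin{equation}
\|V-F_i\|_i\le2\cdot2\theta\cdot c^{-1}\sum_{k\ne i}\|\Pi_kE_i\|_i\le4\theta\sqrt m\,\frac{\eta_i}c\le\frac{2\eta_i}c .
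\end{equation}
Since $K_j^\dagger=E_j^\dagger\Pi_jV$, we conclude that
\begin{equation}
\|K_j^\dagger\|_i\le\|\Pi_jF_i\|_i+\|V-F_i\|_i\le\frac{3\eta_i}c\le4\eta_i .
\end{equation}
\end{IEEEproof}

One of these bounds concerns $K_j$ and the other concerns its adjoint. This is what is needed in order to turn $K_j$ into a measurement. Let $\iota:\cH\to\cH\oplus\cH$ be the isometry $v\mapsto(v,0)$, which appends one qubit.

\begin{lemma} \label{lem:Q}
For each $j$ there is an encodable orthogonal projector $Q_j$ on $\cH\oplus\cH$ such that
\begin{equation}
\|(I-Q_j)\iota\|_j\le2\sqrt2\,\eta_j,\qquad\|Q_j\iota\|_i\le4\sqrt2\,\eta_i\quad\text{for all }i\ne j .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $K=K_j$, and define $Z:\cH\to\cH\oplus\cH$ by $Zv=(Kv,v-Kv)$. Since $\|v\|\le\|Kv\|+\|v-Kv\|$, we have $Z^\dagger Z\ge I/2$. Hence the projector $Q_j=Z(Z^\dagger Z)^{-1}Z^\dagger$ onto the range of $Z$ is encodable. Since $Z^\dagger\iota=K^\dagger$,
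\begin{equation}
\|Q_j\iota v\|^2=\left\langle K^\dagger v,(Z^\dagger Z)^{-1}K^\dagger v\right\rangle\le2\|K^\dagger v\|^2 .
\end{equation}
On the other hand, $\|(I-Q_j)\iota v\|$ is the distance from $\iota v$ to the range of $Z$, so
\begin{equation}
\|(I-Q_j)\iota v\|^2\le\|\iota v-Zv\|^2=2\|(I-K)v\|^2 .
\end{equation}
Sum these inequalities over the columns $v$ of $A_i^{1/2}$ and of $A_j^{1/2}$, respectively, and apply Lemma~\ref{lem:K}.
\end{IEEEproof}

\subsection{A rough test} \label{sec:rough}
Append a record of $m$ qubits in the all-zero state, and let $\hat\iota=\iota\otimes\ket{0^m}$. Denote by $\sigma^{(j)}$ the flip of the $j$th record qubit, and define the unitaries
\begin{equation}
U_j=Q_j\otimes\sigma^{(j)}+(I-Q_j)\otimes I,\qquad U=U_m\cdots U_1 .
\end{equation}
The rough test applies $U$, and declares the position of the first nonzero record bit. It declares $1$ if there is none. Let $\Delta_j$ be the projector onto the records for which it declares $j$. The operators $\Theta_j=U^\dagger\Delta_jU$ are mutually orthogonal projectors that sum to $I$, and the weighted error of the rough test is
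\begin{equation}
P_e^{\rm r}=\sum_i\|(I-\Theta_i)\hat\iota\|_i^2 .
\end{equation}

\begin{lemma} \label{lem:rough}
$P_e^{\rm r}\le128m^2P_e^*$.
\end{lemma}
\begin{IEEEproof}
Fix $i$. We compare $U_i$ with $\sigma^{(i)}$, and every other $U_j$ with the identity. The differences are
\begin{equation}
U_i-\sigma^{(i)}=(I-Q_i)\otimes(I-\sigma^{(i)}),\qquad U_j-I=Q_j\otimes(\sigma^{(j)}-I).
\end{equation}
Expand $U-\sigma^{(i)}$ as a telescoping sum. In its $j$th term, the $j$th difference has unitaries on its left, and at most a flip of a different record qubit on its right. Since $(\sigma_x-I)\ket0$ has norm $\sqrt2$, Lemma~\ref{lem:Q} gives
\begin{equation}
\|(U-\sigma^{(i)})\hat\iota\|_i\le\sqrt2\Big(\|(I-Q_i)\iota\|_i+\sum_{j\ne i}\|Q_j\iota\|_i\Big)\le8m\eta_i .
\end{equation}
Now $(I-\Delta_i)\sigma^{(i)}\hat\iota=0$. Hence $\|(I-\Theta_i)\hat\iota\|_i=\|(I-\Delta_i)U\hat\iota\|_i\le8m\eta_i$, and the claim follows from \eqref{eq:eta}.
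\end{IEEEproof}

\subsection{The final test} \label{sec:final}
Let $\Pi'$ be either of the measurements of Lemma~\ref{lem:tagged}. The final test consists of four steps.
\begin{enumerate}
\item Apply $U\hat\iota$, without measuring the record.
\item Controlled on the decision $j$ held in the record, prepare a new register in the state $e_j$.
\item Apply $U^\dagger$.
\item Measure $\Pi'$ on the original system and the new register, and declare the outcome.
\end{enumerate}

\begin{theorem} \label{thm:binary}
Let $H_1,H_2$ be Hermitian operators of norm at most $\Lambda$, where $\Lambda\ge1$, and let $0<\epsilon\le1$. One can efficiently construct a quantum circuit with $\poly(\Lambda,1/\epsilon)$ queries and $q\cdot\poly(\Lambda,1/\epsilon)$ other gates that implements a test $T$ between $e^{-H_1}$ and $e^{-H_2}$ with
\begin{equation}
P_e(T)\le(1+\epsilon)P_e^* .
\end{equation}
\end{theorem}

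\begin{theorem} \label{thm:multi}
Under the same assumptions on $m\ge2$ Hamiltonians, one can efficiently construct a quantum circuit with $\poly(m,\Lambda,1/\epsilon)$ queries and $q\cdot\poly(m,\Lambda,1/\epsilon)$ other gates that implements a test $T$ with
\begin{equation}
P_e(T)\le(1+\epsilon)\Ppgm\le2(1+\epsilon)P_e^* .
\end{equation}
\end{theorem}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:binary} and~\ref{thm:multi}]
Let $P_0=P_e^*$ for the first theorem, and $P_0=\Ppgm$ for the second. In both cases $P_e^*\le P_0$, and Lemma~\ref{lem:tagged} provides $\Pi'$ with $\tilde P_e(\Pi')\le P_0$.

Assume first that all steps are performed exactly. The first three steps apply the isometry $W=\sum_j\Theta_j\hat\iota\otimes e_j$. Since $\sum_j\Theta_j=I$,
\begin{equation}
W-\hat\iota\otimes e_i=\sum_{j\ne i}\Theta_j\hat\iota\otimes(e_j-e_i).
\end{equation}
The terms have mutually orthogonal ranges. Thus, by \eqref{eq:tags} and Lemma~\ref{lem:rough},
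\begin{equation}
\sum_i\|W-\hat\iota\otimes e_i\|_i^2=2\kappa P_e^{\rm r}\le256m^2\kappa P_e^*=\frac{\epsilon^2}{16}P_e^* . \label{eq:guess}
\end{equation}
The map $\hat\iota\otimes e_i$ is $E_i$ together with qubits in the state $\ket0$, on which $\Pi'$ does not act. Hence
\begin{equation}
\|(I-\Pi_i')W\|_i\le\|(I-\Pi_i')E_i\|_i+\|W-\hat\iota\otimes e_i\|_i .
\end{equation}
The weighted error of the exact procedure is the sum over $i$ of the squares of the left hand side. By Minkowski's inequality and \eqref{eq:guess}, it is at most
\begin{equation}
\left(\sqrt{P_0}+\frac\epsilon4\sqrt{P_e^*}\right)^2\le\left(1+\frac{9\epsilon}{16}\right)P_0 . \label{eq:exact}
\end{equation}

It remains to implement the steps. They consist of the unitaries $U_j=U_j^\dagger$, each used twice, the controlled preparation of the tag, and the isometry $\sum_i\Pi_i'\otimes\ket i$ followed by reading its last register. The preparation is an explicit circuit of size $\poly(m)$. The other $2m+1$ maps are encodable isometries, by Lemmas~\ref{lem:tagged} and~\ref{lem:Q}. We implement each of them separately by part 4 of Lemma~\ref{lem:rules}, so their costs and their errors add. Choose the precisions so that the whole circuit is within $\delta=\epsilon e^{-2\Lambda}/16$ of the exact isometry. Then $\log(1/\delta)=O(s)$, and the size of the circuit is as claimed. Every error probability changes by at most $2\delta$. By \eqref{eq:floor}, the weighted error changes by at most $4\delta e^{2\Lambda}P_e^*=\epsilon P_e^*/4$. Adding this to \eqref{eq:exact} gives $P_e(T)\le(1+\epsilon)P_0$. The last inequality of Theorem~\ref{thm:multi} is \eqref{eq:bk}.
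\end{IEEEproof}

\section{Applications and a Lower Bound} \label{sec:applications}
\subsection{Thermal states and product states}
Let $\rho_i=e^{-\beta h_i}/Z_i$ be thermal states of $n$ qubits, with priors $p_i$. Suppose that each $h_i$ is an explicit sum of polynomially many Pauli operators with polynomially bounded coefficients, and that $\beta$ and $\ln(1/p_i)$ are at most $\poly(n)$. The theorems apply to $H_i=\beta h_i+\ln(Z_i/p_i)I$, with $\Lambda=\poly(n)$. The interaction graph is arbitrary.

As in the classical likelihood ratio test, the thresholds $\ln(Z_i/p_i)$ have to be supplied, up to a common constant. They need not be exact. An error of at most $\gamma$ in each threshold changes every $P_e(T)$ by a factor between $e^{-\gamma}$ and $e^\gamma$, and so costs a factor of at most $e^{2\gamma}$ in the bound. Hence $O(\log(n/\epsilon))$ bits of advice per hypothesis suffice. Whatever the decay of the optimal error with $n$, the same decay is attained by polynomial size circuits. For two hypotheses, the prefactor is attained as well, by taking $\epsilon=1/n$.

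For product states no advice is needed, and singular states can be allowed.

\begin{corollary} \label{cor:product}
Let $\rho_i=\bigotimes_{k=1}^n\rho_{i,k}$, where the $\rho_{i,k}$ are explicit $d\times d$ density matrices, and let $A_i=p_i\rho_i$ for positive priors $p_i$. Let $0<\delta\le1$. A test with $P_e(T)\le(1+\epsilon)(P_e^*+\delta)$ for $m=2$, or $P_e(T)\le2(1+\epsilon)(P_e^*+\delta)$ for general $m$, can be performed in time polynomial in $n$, $d$, $m$, $1/\epsilon$, $\log(1/\delta)$ and $\max_i\log(1/p_i)$.
\end{corollary}
\begin{IEEEproof}
Let $A_i'=p_i\bigotimes_k(\rho_{i,k}+\gamma I)$ with $\gamma=\delta/(2nd)$. Then $A_i'\ge A_i$ and $\sum_i\tr(A_i'-A_i)\le e^{\delta/2}-1\le\delta$. Thus the weighted error of every test increases, by at most $\delta$, when $A_i$ is replaced by $A_i'$. The operator $-\ln A_i'$ is a sum of explicit single-site terms of polynomial norm. Apply the theorems to the $A_i'$.
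\end{IEEEproof}
In particular, taking $\log(1/\delta)=n^2$, the Chernoff exponent~\cite{audenaert,nussbaum} and the multiple Chernoff exponent~\cite{li2016} are attained in time polynomial in both the number of copies and the dimension, whenever they are finite.

\subsection{Asymmetric testing}
For a test between two states, let $a=\tr(\rho_1T_2)$ and $b=\tr(\rho_2T_1)$ be the two error probabilities. The whole trade-off between them can be approached.

\begin{corollary} \label{cor:np}
Suppose that $H_i=-\ln\rho_i$, $i=1,2$, have norm at most $\Lambda$. If some test has error probabilities $(a,b)$, then there is a circuit with $\poly(\Lambda,1/\epsilon)$ queries whose error probabilities are at most $(1+\epsilon)a$ and $(1+\epsilon)b$.
\end{corollary}
\begin{IEEEproof}
Let $\gamma=\epsilon/3$. Consider the two constant tests, together with the tests of Theorem~\ref{thm:binary}, of accuracy $\gamma$, for the pairs $(\rho_1,e^{k\gamma}\rho_2)$ with $k$ an integer and $|k|\gamma\le\Lambda+1$. Let $\mathcal Z$ be the finite set of their error pairs.

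We claim that for all $u,v\ge0$, not both zero, some $(a',b')\in\mathcal Z$ satisfies $ua'+vb'\le(1+\epsilon)(ua+vb)$. If $v\le e^{-\Lambda}u$ or $u\le e^{-\Lambda}v$, then $u\rho_1-v\rho_2$ is semidefinite and a constant test is optimal. Otherwise, take $k\gamma$ within $\gamma/2$ of $\ln(v/u)$. The loss is a factor of at most $e^\gamma(1+\gamma)\le1+\epsilon$.

By the separating hyperplane theorem, the convex hull of $\mathcal Z$ meets the quadrant $\{a'\le(1+\epsilon)a,\ b'\le(1+\epsilon)b\}$. A random choice among these tests therefore has the required errors.
\end{IEEEproof}
The probabilities of this random choice depend on $(a,b)$, and we do not claim that they can be computed efficiently.

\subsection{Unknown partition functions}
When copies of the states are available, they can replace the threshold, at the price of an additive guarantee.

\begin{corollary} \label{cor:distance}
Let $\rho_i=e^{-H_i}/Z_i$, $i=1,2$, with $\|H_i\|\le\Lambda$ and unknown $Z_i$. Using $\poly(\Lambda,1/\epsilon)$ queries and copies of the states, one can, with probability at least $2/3$, estimate $\tau=\frac12\|\rho_1-\rho_2\|_{\rm tr}$ to within $\epsilon$ and find a test with $\tr[T_1(\rho_1-\rho_2)]\ge\tau-\epsilon$.
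\end{corollary}
\begin{IEEEproof}
The advantage $\tr[T_1(\rho_1-\rho_2)]$ equals $1-a-b$, and its maximum over all tests is $\tau$. Let $\gamma=\epsilon/6$. Construct the tests of Theorem~\ref{thm:binary}, of accuracy $\gamma$, for the pairs $(e^{-H_1},e^{k\gamma}e^{-H_2})$ with $|k|\gamma\le2\Lambda+1$. Since $|\ln(Z_1/Z_2)|\le2\Lambda$, one of them has $a+b\le e^\gamma(1+\gamma)(1-\tau)$, and hence an advantage of at least $\tau-\epsilon/2$. Estimate all the advantages to within $\epsilon/4$ by sampling. Output the largest estimate and the corresponding test.
\end{IEEEproof}

\subsection{A lower bound}
The dependence on $\Lambda$ and on $1/\epsilon$ in Theorem~\ref{thm:binary} cannot be logarithmic. Let $\cH$ be one dimensional, with $H_1=0$ and $H_2=\pm3\epsilon$, where $3\epsilon\le\Lambda$. A test with $P_e(T)\le(1+\epsilon)P_e^*$ declares the lighter hypothesis with probability at most $\epsilon/(e^{3\epsilon}-1)\le1/3$. It therefore determines the sign of $H_2$ with probability at least $2/3$. Take $O_2=x\sigma_z+\sqrt{1-x^2}\,\sigma_x$ with $x=\pm3\epsilon/\Lambda$. The two oracles are at distance $6\epsilon/\Lambda$, so by the hybrid argument~\cite{bbbv}, $\Omega(\Lambda/\epsilon)$ queries are necessary.

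\section{Conclusion} \label{sec:conclusion}
We showed that the optimal test between two quantum states can be approached, to any inverse polynomial relative error, by a polynomial size circuit that accesses only their Hamiltonians. This gives efficient tests with the optimal error decay for thermal states at any polynomially bounded inverse temperature, and for product states.

Two questions remain. For more than two hypotheses our guarantee is $2(1+\epsilon)$, and we do not know whether the factor of two can be removed. The proof of Theorem~\ref{thm:multi} shows that it would suffice to encode a near-optimal projective measurement for the tagged hypotheses. In addition, we did not optimize the degree of the polynomial, and the gap to the lower bound $\Omega(\Lambda/\epsilon)$ is open.

\appendices
\section{Proof of Lemma~\ref{lem:rules}} \label{app:rules}
Part 1 consists of the standard operations on block encodings~\cite{gslw}. For the other parts we use the following results of~\cite{gslw}. Let $p$ be a real polynomial of degree $d$, even or odd, with $|p|\le1$ on $[-1,1]$. If $Y$ is a block of a unitary, then the singular value transform $p(Y)$ is a block of a circuit that uses this unitary and its inverse $O(d)$ times. If $Y$ and $Y'$ are contractions, then
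\begin{equation}
\|p(Y)-p(Y')\|\le4d\sqrt{\|Y-Y'\|}. \label{eq:robust}
\end{equation}
The circuit can be computed to precision $\delta$ in time $\poly(d,\log(1/\delta))$; see also~\cite{haah}. For Hermitian $Y$, the singular value transform is the usual polynomial in $Y$.

In each part we take $Y=X/\alpha$ or $Y=H/\alpha$, enlarging $\alpha$ if necessary so that $Y$ is a contraction. The degree $d$ will be polynomial in $s$, $\alpha$ and $\log(1/\delta)$. By \eqref{eq:robust}, it is then enough to start from an encoding of precision $(\delta/s)^C$, for a sufficiently large constant $C$. It remains to choose $p$. Below, $\delta'$ denotes $\delta$ divided by a suitable polynomial.

For part 2, the singular values of $Y$ lie in $[\gamma,1]$, where $1/\gamma\le\alpha\cdot\poly(s)$. There is an odd polynomial of degree $O(\gamma^{-1}\log(1/(\gamma\delta')))$, bounded by one, that is within $\delta'$ of $\gamma/(2x)$ on this interval~\cite{gslw}. Applying it to $Y^\dagger$ encodes $X^{-1}$.

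For part 3, the function $x\mapsto f(\alpha x)$ is analytic and bounded by one in the ellipse with foci $\pm1$ and semiminor axis $1/\alpha$. By~\cite[Theorem 8.2]{trefethen}, its Chebyshev interpolant of degree $d$ has an error of at most $4\alpha(1+1/\alpha)^{-d}$ on $[-1,1]$. Take $d=O(\alpha\log(\alpha/\delta'))$, encode half of the even part and half of the odd part separately, and combine them by part 1.

For part 4, all nonzero singular values of $Y$ equal $1/\alpha$. There is an odd polynomial of degree $O(\alpha\log(1/\delta))$, bounded by one, that is within $\delta^2/4$ of one on $[1/\alpha,1]$~\cite{gslw}. We obtain a circuit $U$ with a block within $\delta^2/2$ of $X$. For a unit vector $v$, both $U(\ket0\otimes v)$ and $\ket0\otimes Xv$ are unit vectors, and their inner product has real part at least $1-\delta^2/2$. Their distance is therefore at most $\delta$.
\hfill\IEEEQEDclosed

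\section{Proof of Lemma~\ref{lem:quadrature}} \label{app:quadrature}
Let $y=\ln|x|$, so that $|y|\le\ell$. Then $2t_kx/(x^2+t_k^2)=\sgn(x)\sech(kh-y)$. The Fourier transform of $\sech u$ is $\pi\sech(\pi\omega/2)$, so the Poisson summation formula gives
\begin{equation}
\frac h\pi\sum_{k\in\mathbb Z}\sech(kh-y)=\sum_{j\in\mathbb Z}\sech\left(\frac{\pi^2j}h\right)e^{-2\pi ijy/h}.
\end{equation}
The term $j=0$ equals one. Since $\sech u\le2e^{-|u|}$ and $h\le1$, the other terms contribute at most $4e^{-\pi^2/h}/(1-e^{-\pi^2})\le5e^{-\pi^2/h}$. The terms with $|k|>r$ on the left hand side contribute at most
\begin{equation}
\frac{4h}\pi\sum_{k>r}e^{\ell-kh}=\frac4\pi\cdot\frac h{e^h-1}\,e^{\ell-rh}\le2e^{\ell-rh}.
\end{equation}
Adding the two errors yields \eqref{eq:quadrature}.
\hfill\IEEEQEDclosed

\end{document}
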